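\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal cross-training for many-server multiclass queueing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $d$ customer classes and $d$ server pools, with $N$ servers in all, in the Halfin--Whitt regime. Servers may be trained for other classes, which they serve at relative speed $1-\eps$. We minimize the long-run average queue length jointly over all ways of allocating $M$ additional skills and over all nonpreemptive policies. The excess of the optimal cost over that of the fully pooled system is determined up to constants independent of $N$, $d$, $M$ and $\eps$. The pooled cost is asymptotically attainable exactly when $M\gg d\sqrt N$ and $\eps\ll1/d$. An order-optimal structure consists of disjoint teams of classes in which no server has more than one additional skill. In a many-class regime we also find the exact asymptotic cost and an explicit asymptotically optimal policy. In that regime every non-idling policy for the fully cross-trained system is strictly suboptimal.
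\end{abstract}

\maketitle

\section{Introduction}

We study a service system with $d\ge2$ customer classes and $d$ pools of $n$ servers each, and we write $N=nd$. Customers of class $i$ arrive at rate $\lambda_i$, abandon the queue at rate $\theta>0$, and are served at rate $1$ in their home pool $i$. A server may also be trained for other classes, which it serves at rate $1-\eps$. Each such pair of a server and a foreign class is called a \emph{skill}. The system is in the Halfin--Whitt regime, both class by class and as a whole: for a fixed $\beta$,
\begin{equation}\label{HW}
|\lambda_i-n|\le\beta\sqrt n\quad\text{for all }i,\qquad |\Lambda-N|\le\beta\sqrt N,\qquad\text{where }\Lambda:=\sum_i\lambda_i .
\end{equation}
This is a symmetric version of the network of Biswas \cite{Biswas}, with three changes. Services cannot be interrupted, no priority rule is imposed, and neither the number of classes nor the cross-training structure is fixed.

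Without cross-training the mean queue length is of order $\sqrt{Nd}$. If every server had every skill and $\eps=0$, it would be that of the $M/M/N+M$ queue, which we denote by $V_0$ and which is of order $\sqrt N$. Let $V^*$ be the least long-run average queue length attainable with $M$ skills, over all structures and all policies. Theorem~\ref{T1} shows that
\begin{equation}\label{law}
V^*-V_0\;\asymp\;
\min\Bigl\{\frac{N^{3/2}d^2}{M^2},\,\frac{Nd}{M},\,\sqrt{Nd}\Bigr\}
\;+\;\begin{cases}\eps d\sqrt N\,\log\dfrac{e}{\eps d},&\eps d\le1,\\[6pt] \sqrt{\eps Nd},&\eps d>1,\end{cases}
\end{equation}
with constants depending only on $\theta$ and $\beta$. The first term is the price of having few skills. The second is the price of their inefficiency. Theorem~\ref{T2} gives the exact constant in front of $\sqrt{\eps Nd}$ when that term dominates and $\eps\to0$.

\medskip
\noindent{\bf Literature review:} The regime \eqref{HW} goes back to \cite{HalfinWhitt}, and to \cite{GMR} for queues with abandonment. Asymptotically optimal scheduling was obtained in \cite{AMR,Atar} for discounted costs and in \cite{ABP,Biswas,AP} for ergodic costs. These works fix the network and describe the limiting value by a Hamilton--Jacobi--Bellman equation in $d$ variables. They do not say how the value depends on $d$ or on the structure. Cross services are nonbasic activities, and their unrestricted use leads to singular control \cite{AMS}. High-dimensional problems with nonbasic activities are treated numerically in \cite{AK}.

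The design of flexibility has a separate literature. For the one-period problem of Jordan and Graves \cite{JG} there is a sharp theory of sparse designs; see \cite{LNWX} and its references. For call centers, Wallace and Whitt \cite{WW} found by simulation that two skills per server perform almost as well as full flexibility when service rates are equal. Iravani, Kolfal and Van Oyen \cite{IKO} proposed a path-length index for comparing structures. The trade-offs that come with cross-trained workers are discussed in \cite{PS}. The closest analytical results known to us are the following.
\begin{itemize}
\item Bassamboo, Randhawa and Van Mieghem \cite{BRV} show that two-skill resources suffice in a symmetric model in conventional heavy traffic.
\item Chen and Dong \cite{CD} size a costly or inefficient flexible pool in a many-server system with two classes.
\item Tsitsiklis and Xu \cite{TX} obtain vanishing delay on large expanders, at a fixed subcritical load and with equal service rates.
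\end{itemize}

\medskip
\noindent{\bf Motivation and comparison:} Two questions motivate \cite{Biswas} and are left open there. One is which cross-training structure is best, given that training is expensive. The other is whether it is optimal to share free servers among the waiting classes in fixed proportions. We address both for nonpreemptive service.

For the first, the order \eqref{law} is attained by splitting the classes into teams of size of order $\min\{d,\,1/\eps,\,M^2/(Nd)\}$ and linking every pair of classes in a team by equally many two-skill servers. For the second, Theorem~\ref{T2} shows that the answer is no in the many-class regime. It is better to leave some servers idle while customers wait. For $\theta=1$, every non-idling rule costs asymptotically at least $29\%$ more than the optimum.

A diffusion limit for fixed $d$ cannot give estimates uniform in $d$, so we work with the queueing system itself. An exact identity reduces $V-V_0$ to two quantities: the overlap between waiting customers and idle servers, and the capacity lost to cross service. The lower bound follows these quantities over short intervals, separately for each dyadic range of the total backlog. This produces the logarithm in \eqref{law}. The upper bound uses a policy that holds each class in a band around a moving center. The band widens as the center moves away from zero.

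Several ingredients are borrowed. Pairing is from \cite{BRV}. The identity is a generator comparison of the kind used in \cite{BDF}. The one-period mismatch is the quantity studied in \cite{JG}. Bands and thresholds are classical \cite{Harrison,BW}, and the class-by-class lower bound in Theorem~\ref{T2} is a Lagrangian relaxation in the manner of \cite{Whittle}. In summary, we
\begin{itemize}
\item determine the order of $V^*-V_0$ uniformly in $n,d,M,\eps$, together with a structure and a policy that attain it;
\item solve the joint problem exactly, to leading order, in a many-class regime.
\end{itemize}

\medskip
\noindent{\bf Notations:} We write $x^+=x\vee0$, $x^-=(-x)^+$, $\log^+=(\log)^+$, $\theta_0=1\wedge\theta$ and $\theta_1=1\vee\theta$. The letters $c,C$ denote positive constants that depend only on $\theta$, $\beta$ and any subscripts shown. They may change from line to line. The relation $f\asymp g$ means $cg\le f\le Cg$. The \emph{drift} of a process is the density of its compensator.

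Section~\ref{S2} describes the model and states the results. Section~\ref{S3} compares an arbitrary system with the pooled one. Section~\ref{S4} constructs and analyzes the policies. Section~\ref{S5} proves the lower bounds and completes the proofs.

\section{Setting and main results}\label{S2}

A \emph{structure} assigns to each server a set of foreign classes, possibly empty. Its size is the total number of skills. Arrivals are independent Poisson processes, each waiting customer abandons at rate $\theta$, and the system starts empty.

Each server carries an independent Poisson clock of rate $1$. A ring of the clock ends a home service. It ends a cross service with probability $1-\eps$, where $\eps\in[0,1)$; otherwise the ring is said to \emph{fail}. Failed rings and rings of idle servers are called \emph{void}.

\smallskip
\emph{State descriptors.} Let $Q_i$ be the number of waiting customers of class $i$. Let $I_i$ and $Z_i$ be the numbers of servers of pool $i$ that are idle and in cross service, respectively. Write $Q,I,Z$ for the sums over $i$, and put
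\[
X=Q-I,\qquad J=Q\wedge I,\qquad\text{so that}\quad Q=X^++J,\quad I=X^-+J .
\]

\emph{Scheduling control.} A \emph{policy} decides when an idle server starts to serve a waiting customer of a class that it is able to serve. A service, once started, runs to completion. The policy must be adapted to a filtration in which arrivals, rings, failures and abandonments have the intensities above. It may randomize, and it may keep servers idle. Observing void rings amounts to extra randomization.

\subsection{The cost minimization problem}
The cost of a structure and a policy is
\[
V=\limsup_{T\to\infty}\frac1T\,\E\int_0^TQ(t)\,dt .
\]
Let $V^*$ be the infimum of $V$ over all structures of size at most $M$ and all policies. Define
\[
\Delta=\frac{Nd}{M}\in(0,\infty],\qquad \Delta_*=\Delta\vee\sqrt{\eps Nd}.
\]

\begin{theorem}\label{T1}
There is a constant $K=K(\theta,\beta)$ with the following property. Assume \eqref{HW}, that $n\ge K^2$, and that either $M\le N/K$ or $\eps n\ge K^2$. Then \eqref{law} holds, with constants depending only on $\theta$ and $\beta$. The upper bound is attained by a structure in which each server has at most one skill.
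\end{theorem}

Since $V_0\asymp\sqrt N$, along any sequence of such systems
\[
V^*/V_0\to1\quad\Longleftrightarrow\quad M/(d\sqrt N)\to\infty\ \text{ and }\ \eps d\to0 .
\]

\begin{theorem}\label{T2}
Consider a sequence of systems satisfying \eqref{HW}, with $\eps\to0$, $\eps d\to\infty$ and $\eps n\to\infty$. Put
\[
\zeta=\frac{\sqrt{1+8\theta}-1}{4},\qquad \gamma=\frac1{\sqrt{2\zeta(1+\zeta)^3}} .
\]
\begin{enumerate}
\item[(a)] If $\eps M^2/(Nd)\to\infty$, then $V^*/\sqrt{\eps Nd}\to\gamma$.
\item[(b)] If every server has every skill and the policy is non-idling, that is $J\equiv0$, then
\[
\liminf\frac{V}{\sqrt{\eps Nd}}\;\ge\;\frac1{\sqrt{2\theta}}\;=\;\gamma\sqrt{\frac{(1+\zeta)^3}{1+2\zeta}}\;>\;\gamma .
\]
\end{enumerate}
\end{theorem}

For $\theta=1$ we have $\gamma=\sqrt{8/27}$. In general, put
\[
\ell_+=\sqrt{\frac2{\zeta(1+\zeta)}},\qquad \ell_-=\zeta\ell_+,\qquad \ell=\ell_++\ell_- .
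\]
The policy that attains (a) lets the queue of a class grow to about $\ell_+\sqrt{\eps n}$ before the class receives help. It lets a pool accumulate about $\ell_-\sqrt{\eps n}$ idle servers before the pool gives help. Since $\theta=\zeta(1+2\zeta)$, these constants satisfy
\begin{equation}\label{alg}
\gamma=\frac{\ell_+^2}{2\ell},\qquad \theta\ell_+^2-\ell_-^2=2,\qquad \frac{\gamma\ell}2=\frac{\gamma}{\ell_-},\qquad \frac\gamma{\ell_+}+\frac{\theta\gamma}{\ell_-}=1 .
\end{equation}

\section{Comparison with the pooled system}\label{S3}

Fix a structure and a policy, and put $\cE=V-V_0$. Choose times $T_k\to\infty$ along which the limit superior defining $V$ is attained. For a process $\xi$ set
\[
\av\xi=\lim_k\frac1{T_k}\E\int_0^{T_k}\xi(t)\,dt,
\]
the limit being taken along a fixed nonprincipal ultrafilter. For an event $B$ write $\av B=\av{1_B}$ and $\av{\xi;B}=\av{\xi1_B}$. The \emph{rate} of a counting process is the analogous limit of its mean divided by $T_k$.

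The process $Q$ is dominated by an infinite-server queue, so all its exponential moments are bounded in time. Hence every test function used below has average increment zero, and $\av\cdot$ commutes with sums over the values of $X$.

Starting a service does not change $X$. Thus $X$ jumps up with intensity $\Lambda$ and down with intensity
\begin{equation}\label{D}
D=N-I-\eps Z+\theta Q=D_0(X)+(\theta-1)J-\eps Z,\qquad D_0(x):=N-x^-+\theta x^+ .
\end{equation}
With $p(x)=\av{X=x}$, counting level crossings gives
\begin{equation}\label{cross}
\Lambda p(x-1)=\av{D;X=x}.
\end{equation}
Summing over $x$ gives $\av D=\Lambda$. Also $\Lambda p(x)=\av{D-\Lambda;X>x}$. Therefore
\begin{equation}\label{bal}
\av I+\eps\av Z=\theta V+N-\Lambda,\qquad \sup_xp(x)\le\frac{2(\theta V+|\Lambda-N|)}{\Lambda}.
\end{equation}

In the pooled system $J=\eps Z=0$. Its stationary law $p_0$ on $\{x\ge-N\}$ satisfies $\Lambda p_0(x-1)=D_0(x)p_0(x)$, and $V_0=\sum_xx^+p_0(x)$.

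\begin{lemma}\label{Lpool}
We have $V_0\le C\sqrt N$ and $p_0\le C/\sqrt N$. For each $R$ and all $N\ge C_R$, we have $p_0(x)\ge c_R/\sqrt N$ for $|x|\le R\sqrt N$. In particular $V_0\asymp\sqrt N$ for large $N$.
\end{lemma}

\begin{proof}
The test function $x^2$ gives $\theta_0\E X^2\le\Lambda+|\Lambda-N|\,\E|X|$ under $p_0$. So $\E X^2\le CN$. This and \eqref{bal} give the upper bounds. By Chebyshev's inequality, $p_0\ge c/\sqrt N$ at some point with $|x|\le C\sqrt N$. The lower bound follows because $p_0(x)/p_0(x-1)=1+O_R(N^{-1/2})$ for $|x|\le R\sqrt N$.
\end{proof}

\begin{lemma}\label{Lid}
There is a function $\sigma$ with values in $[0,1]$ such that, for every structure and policy,
\begin{equation}\label{id}
\theta\,\cE=\av{J\,[\theta(1-\sigma(X))+\sigma(X)]}+\eps\av{Z\sigma(X)} .
\end{equation}
Consequently $\cE\le C\av{J+\eps Z}$, and for $N\ge C_R$,
\begin{equation}\label{idlow}
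\av J+\eps\av{Z;|X|\le R\sqrt N}\le C_R\,\cE .
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma(-N)=0$, and for $x>-N$ define $\sigma(x)$ by
\[
\Lambda p_0(x-1)\sigma(x)=\theta\sum_{y<x}p_0(y)(V_0-y^+)=\theta\sum_{y<x\le y'}p_0(y)p_0(y')\,(y'^+-y^+).
\]
Then $\sigma\ge0$ and $\Lambda\sigma(x+1)-D_0(x)\sigma(x)=\theta(V_0-x^+)$. Telescoping gives $\sum_{y<x}p_0(y)(\Lambda-D_0(y))=\Lambda p_0(x-1)$. It follows that
\[
\Lambda p_0(x-1)(1-\sigma(x))=\sum_{y<x\le y'}p_0(y)p_0(y')\,(y^--y'^-)\ge0 .
\]
By \eqref{cross}, $\av{\Lambda\sigma(X+1)-D\sigma(X)}=0$. Inserting \eqref{D} and $V=\av{X^+}+\av J$ gives \eqref{id}.

Let $|x|\le R\sqrt N$. Keep only the terms with $y<-R\sqrt N$ and $y'\ge(R+1)\sqrt N$ in the first double sum. Lemma~\ref{Lpool} then gives $\sigma(x)\ge c_R$, which proves \eqref{idlow}.
\end{proof}

\begin{lemma}\label{Ldens}
There is $c_0>0$ such that, if $N\ge C$ and $\cE\le c_0\sqrt N$, then $p(x)\asymp1/\sqrt N$ for $|x|\le\sqrt N$.
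\end{lemma}

\begin{proof}
Take $c_0\le1$. Then \eqref{bal} gives the upper bound, and also $\av{|X|}\le C\sqrt N$. So there is $R=R(\theta,\beta)\ge1$ with $\av{|X|\le R\sqrt N}\ge1/2$. Hence $p/p_0\ge1/2$ at some point of this range. By \eqref{D} and \eqref{cross},
\[
\frac{p(x-1)}{p_0(x-1)}-\frac{p(x)}{p_0(x)}=\frac{\av{(\theta-1)J-\eps Z;X=x}}{\Lambda p_0(x-1)} .
\]
By Lemmas~\ref{Lpool} and \ref{Lid}, the oscillation of $p/p_0$ on the range is at most $C\cE/\sqrt N$. This is at most $1/4$ when $c_0$ is small.
\end{proof}

The next estimate will be used three times.

\begin{lemma}\label{Lone}
Let $Y$ be an integer-valued function of the state, of at most linear growth, that moves by jumps $\pm1$ of total intensity $\nu_Y$. Suppose that its drift is at most $-\alpha(Y-y)+e$ on $\{Y>y\}$, where $\alpha>0$ and $y$ are constants and $e$ is a process. Then for every $h>0$,
\[
\alpha\av{(Y-y)^+}\le\alpha h+\av{|e|}+\av{\nu_Y}/(2h).
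\]
\end{lemma}

\begin{proof}
Use the convex test function $\psi$ with $\psi'(x)=1\wedge((x-y)^+/h)$. The Taylor remainder at each jump is at most $1/(2h)$, and $\psi'(x)(x-y)\ge(x-y)^+-h$.
\end{proof}

\section{Balancing policies and related estimates}\label{S4}

In this section all classes form one \emph{team}. For each ordered pair $i\ne j$, a group of $k$ servers of pool $j$ is trained for class $i$. The groups are disjoint, so $k(d-1)\le n$. We assume $\eps\le1/2$, and we assume \eqref{HW} with $5\beta$ in place of $\beta$.

\subsection{The policies}
At every moment each server is \emph{attached} to one class, initially its home class. It serves only that class, and it does not idle while that class has a queue. At every ring that does not fail, the server is attached afresh.

Let $Z_{ij}$ be the number of servers of the group $(i,j)$ in cross service, so that the group has non-failing rings with intensity $k-\eps Z_{ij}\ge k/2$. Given numbers $f_{ij}\in[0,k/2]$ depending on the current state, a server of this group attaches to $i$ with probability $f_{ij}/(k-\eps Z_{ij})$, and otherwise to $j$. Thus $f_{ij}$ is the intensity of attachments from pool $j$ to class $i$. With $F=\sum_{i,j}f_{ij}$, we have
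\begin{equation}\label{ZF}
(1-\eps)\av Z\le\av F,
\end{equation}
because each attachment leads to at most one service.

Let $x_i$ be $Q_i$ minus the number of idle servers attached to $i$. Then $Q=\sum_ix_i^+$ and $I=\sum_ix_i^-$. The policy keeps one more real variable, the \emph{center} $z$. Put $y_i=x_i-z$. We shall choose $g_i$ to be a Lipschitz function of $(y_i,z)$ that is zero or has the sign of $y_i$, with $|g_i|\le u$ for a constant $u\le n$. With $\bar g=\frac1d\sum_ig_i$ and $\rho(x)=x^--\theta x^+$, we require
\begin{equation}\label{pol}
\sum_j(f_{ij}-f_{ji})=g_i-\bar g,\qquad \dot z=\bar g+\rho(z),\qquad z(0)=0 .
\end{equation}
Since $\frac{d}{dt}|z|\le|\bar g|-\theta_0|z|$, we have
\begin{equation}\label{z}
|z|\le u/\theta_0,\qquad|\dot z|\le(1+\theta_1/\theta_0)u,\qquad\av{|\dot z|}\le(1+\theta_1/\theta_0)\av{|\bar g|}.
\end{equation}

The variable $x_i$ increases at arrivals, and at rings of idle servers attached to $i$. It decreases at abandonments, and at attachments to $i$, which have intensity $n-\eps Z_i+g_i-\bar g$. Hence the drift of $y_i$ is
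\begin{equation}\label{drift}
-g_i+e_i+[\rho(z+y_i)-\rho(z)],\qquad e_i:=\lambda_i-n+\eps Z_i .
\end{equation}
The bracket has the sign opposite to $y_i$, and its modulus lies between $\theta_0|y_i|$ and $\theta_1|y_i|$. The jumps of $y_i$ are $\pm1$, and their intensity is
\begin{equation}\label{jump}
2n+O(\sqrt n+kd+u+|y_i|)\le C(n+|y_i|).
\end{equation}
Two coordinates $y_i,y_j$ jump together only at the ring of an idle server attached to $i$ or $j$. This has intensity at most $C(u+|y_i|+|y_j|)$. We write $\cL\varphi$ for the drift of a test function $\varphi$.

\subsection{A band of varying width}
Let $K_1$ be a large constant and $\kappa\in(0,1/2]$ a small one, both depending only on $\theta,\beta$. They are fixed in the proof of Lemma~\ref{Lstab}. Put
\[
u=\frac{kd}4,\qquad a=\frac{K_1n}{u},\qquad b=a+\kappa|z|,
\]
\[
g_i=u\,\sgn(y_i)\Bigl(1\wedge\frac{(|y_i|-b)^+}{a}\Bigr),\qquad f_{ij}=\frac{(g_i-g_j)^+}{d}.
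\]
Then \eqref{pol} holds, $f_{ij}\le k/2$, and $F\le\sum_i|g_i|$. We assume that
\begin{equation}\label{range}
4K_1\le a\le\sqrt n,\qquad da^2\le8n,\qquad\eps\le\frac{a^2}{K_1n}.
\end{equation}
In particular $K_1\sqrt n\le u\le n/4$, $\eps\le1/K_1$ and $b\le Cn$. Since $Z_i\le4u$, we also have $|e_i|\le Cu/K_1$. These constants $C$ do not depend on $K_1$ or $\kappa$.

\begin{lemma}\label{Lstab}
Let $\varphi_i=\cosh(y_i/a)\,e^{-2b/a}$. For suitable $K_1$ and $\kappa$,
\begin{equation}\label{stab}
\av{\varphi_i}\le C\av{e^{-b/a}},\qquad\av F\le C\bigl(N\av{1/b}+d\sqrt n\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{drift}, \eqref{jump} and Taylor's formula,
\[
\frac{a\,\cL\varphi_i}{\varphi_i}\le-\bigl|\tanh(y_i/a)\bigr|\bigl(|g_i|+\theta_0|y_i|\bigr)+|e_i|+\frac{C(n+|y_i|)}{a}+2|\dot b| .
\]
Here $n/a=u/K_1$ and $a\ge4K_1$, while $|\dot b|\le C\kappa u$ by \eqref{z}. If $|y_i|\ge b+a$, then $|g_i|=u$ and $|\tanh(y_i/a)|\ge1/2$. The right side is then at most $-u/4$, provided that $K_1$ is large and $\kappa$ is small. If $|y_i|<b+a$, the right side is at most $Cu$, and $\varphi_i\le e^{1-b/a}$.In both cases
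\[
\cL\varphi_i\le\frac ua\Bigl(-\frac{\varphi_i}4+Ce^{-b/a}\Bigr).
\]
Averaging gives the first bound.

For the second bound let $\psi(y,b)=y^2/(2b)+b/2$ for $|y|\le b$, and $\psi(y,b)=|y|$ otherwise. The derivative $\partial_y\psi$ is $(1/b)$-Lipschitz in $y$ and equals $\sgn y$ for $|y|\ge b$. Also $0\le\partial_b\psi\le1/2$. The Taylor remainder contributes at most $C(n+|y_i|)/b$ to the drift of $\psi(y_i,b)$. If $|y_i|\le b$, this is at most $Cn/b$. If $|y_i|>b$, the part $C|y_i|/b$ is absorbed by the bracket in \eqref{drift}, for $K_1$ large. Thus
\[
\cL\psi(y_i,b)\le-|g_i|+5\beta\sqrt n+\eps Z_i+Cn/b+|\dot b|/2 .
\]
Sum over $i$ and average. By \eqref{ZF} and \eqref{z}, each of $\eps\av Z$ and $d\av{|\dot b|}/2$ is at most $\frac14\sum_i\av{|g_i|}$, for $K_1$ large and $\kappa$ small. The second bound follows.
\end{proof}

\begin{proposition}\label{P1}
Under \eqref{range}, this policy satisfies
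\[
V-V_0\le C\Bigl[\frac{(da)^2}{\sqrt N}+\eps d\sqrt N\,\log\Bigl(2+\frac{\sqrt N}{da}\Bigr)\Bigr].
\]
\end{proposition}

\begin{proof}
If $z\ge0$ then $I\le\sum_i(|y_i|-|z|)^+$, and if $z<0$ the same bound holds for $Q$. Moreover $|z|\ge2b-2a$, and $t^+\le ae^{t/a-1}$ for every real $t$. So $J\le Ca\sum_i\varphi_i$, and
\begin{equation}\label{Jb}
\av J\le Cda\,\av{e^{-b/a}} .
\end{equation}
In particular $\av J\le Cda$. By \eqref{ZF}, \eqref{range} and \eqref{stab}, also $\eps\av Z\le C\eps N/a\le Cda$. Since $da\le\sqrt{8N}$, Lemmas~\ref{Lpool} and \ref{Lid} give $V\le C\sqrt N$. Hence $p\le C/\sqrt N$ by \eqref{bal}.

It remains to compare $b$ with $X$. Let $B$ be the event $\frac1d\sum_i|y_i|>2b+Ra$. On $B$, Jensen's inequality gives $\frac1d\sum_i\varphi_i\ge e^R/2$. By \eqref{stab} we may fix $R=R(\theta,\beta)$ so that $\av B\le\frac12\av{e^{-b/a}}$. Off $B$, the identity $X=dz+\sum_iy_i$ gives $a+|X|/d\le Cb$. Therefore
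\[
\av{e^{-b/a}}\le2\av{e^{-|X|/(Cda)}}\le\frac{Cda}{\sqrt N},
\]
and
\[
\av{1/b}\le C\Bigl\langle\frac d{da+|X|}\Bigr\rangle+\frac{\av B}a\le\frac{Cd}{\sqrt N}\log\Bigl(2+\frac{\sqrt N}{da}\Bigr).
\]
In the last step we used $p\le C/\sqrt N$ for $|x|\le\sqrt N$, and the trivial bound for $|x|>\sqrt N$. Insert these estimates in \eqref{Jb} and \eqref{stab}. Then \eqref{ZF} and $\cE\le C\av{J+\eps Z}$ give the result.
\end{proof}

\subsection{A band of fixed width}
Put $s=\sqrt{\eps n}$, so that $ds=\sqrt{\eps Nd}$. For a large constant $\omega$ let
\[
G(y)=\sgn(y)\min\{\omega,\ \omega^2(|y|-\ell/2)^+\}.
\]
Let $\pi$ be the probability density proportional to $\exp(-\int_0^yG)$, and put $\nu=\pi(0)=\int G^+\pi$. Take
\[
g_i=\frac ns\,G(y_i/s),\qquad u=\frac{\omega n}s .
\]
To avoid superfluous cross services, classes above the band are now matched directly with pools below it. Put
\[
P=\sum_ig_i^+,\qquad P'=\sum_ig_i^-,\qquad T=\max\{P,\,P',\,d\nu n/s\},
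\]
and define
\[
r_i=g_i^+\Bigl(1-\frac{P'}T\Bigr)-g_i^-\Bigl(1-\frac PT\Bigr),\qquad f_{ij}=\frac{g_i^+g_j^-}{T}+\frac{(r_i-r_j)^+}{d}.
\]
Since $\sum_ir_i=P-P'=d\bar g$, the requirement \eqref{pol} holds. Moreover
\begin{equation}\label{Fb}
F\le\frac{PP'}T+\sum_i|r_i|\le3T-P-P' .
\end{equation}
Finally $f_{ij}\le(\omega/\nu+2)u/d$, so we may take $k=\lceil2(\omega/\nu+2)u/d\rceil$.

\begin{proposition}\label{P2}
Suppose that $\eps\to0$, $s\to\infty$, $\eps d\to\infty$ and $d\le2n/s$. For each large fixed $\omega$ we have $kd\le C_\omega n/s$, and this policy satisfies $\limsup V/(ds)\le\gamma_\omega$. The constants $\gamma_\omega$ tend to $\gamma$ as $\omega\to\infty$.
\end{proposition}

\begin{proof}
The bound on $kd$ is immediate. In particular $kd+u=o(n)$, so the structure is feasible, and $|e_i|\le5\beta\sqrt n+\eps kd=o(n/s)$. Put $\hat y_i=y_i/s$.

\emph{Step 1: a law of large numbers across classes.} Apply the first computation in Lemma~\ref{Lstab} to $\cosh\hat y_i$. For $\omega$ large and $|\hat y_i|\ge\ell/2+1$, its drift is at most $-(u/4s)\cosh\hat y_i$. Elsewhere the drift is at most $Cn/s^2$. Hence $\av{\cosh\hat y_i}\le C_\omega$.

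Let $i\ne j$ and $\varphi\in C_c^\infty(\mathbb R^2)$. By \eqref{drift}, \eqref{jump}, the bound on simultaneous jumps and $\eps=s^2/n$,
\[
\eps\,\cL\varphi(\hat y_i,\hat y_j)=\sum_{q=1,2}\bigl(\partial_q^2\varphi-G\,\partial_q\varphi\bigr)(\hat y_i,\hat y_j)+o(1).
\]
Here $G$ is evaluated at the $q$-th coordinate, and the error is uniform in the state and in $i,j$. So every limit point of the averaged laws of $(\hat y_i,\hat y_j)$ annihilates the generator of two independent copies of $dY=-G(Y)dt+\sqrt2\,dB$. By Echeverr\'ia's theorem \cite[Theorem~4.9.17]{EK}, a probability measure that annihilates this generator on $C_c^\infty$ is invariant. It therefore equals $\pi\otimes\pi$.

It follows that $\frac1d\sum_i\varphi(\hat y_i)\to\int\varphi\pi$ in averaged mean square, for every bounded continuous $\varphi$. In view of the exponential moments, the Wasserstein-$1$ distance between $\frac1d\sum_i\delta_{\hat y_i}$ and $\pi$ tends to zero on average.

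Write $\mathfrak o$ for any process with $\av{|\mathfrak o|}\to0$. Put $\hat X=X/(ds)$ and
\[
q(x)=\int(x+y)^+\pi(y)\,dy,\qquad H(x)=-\int\rho(x+y)\,\pi(y)\,dy .
\]
Since $\pi$ is symmetric, $\hat X=z/s+\mathfrak o$. Hence
\begin{equation}\label{lln}
\frac Q{ds}=q(\hat X)+\mathfrak o,\qquad\frac{\theta Q-I}{ds}=H(\hat X)+\mathfrak o,\qquad F\le\frac{dn}s(\nu+\mathfrak o).
\end{equation}
The last estimate follows from \eqref{Fb}, because both $P$ and $P'$ equal $(dn/s)(\nu+\mathfrak o)$.

\emph{Step 2: the lost capacity.} Let $\bar Z\ge Z$ be the number of servers attached to a foreign class. Its drift is at most $F-(1-\eps)\bar Z$. Both $\bar Z$ and its jump intensity are at most $C_\omega dn/s$. Apply Lemma~\ref{Lone} with $y=d\nu n/s$, $h=\sqrt y$, $\alpha=1$ and $e=(F-y)^++\eps\bar Z$. This gives $\av{(\bar Z-y)^+}=o(y)$, and so $\eps Z\le ds(\nu+\mathfrak o)$.

\emph{Step 3: the backlog.} We have $|\Lambda-N|\le5\beta\sqrt N=o(ds)$, because $\eps d\to\infty$. So the drift $\Lambda-D$ of $X$ is at most $ds(\nu-H(\hat X)+\mathfrak o)$. The slope of $H$ is at least $\theta_0$; let $x_\omega$ solve $H(x_\omega)=\nu$. The average jump intensity of $X$ is $2\Lambda$. Lemma~\ref{Lone} with $h=\sqrt N$ gives $\av{(\hat X-x_\omega)^+}\to0$. By \eqref{lln}, $\limsup V/(ds)\le q(x_\omega)=:\gamma_\omega$.

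As $\omega\to\infty$, $\pi$ tends to the uniform law on $[-\ell/2,\ell/2]$ in the Wasserstein-$1$ distance, and $\nu\to1/\ell$. For the uniform law and $x=(\ell_+-\ell_-)/2$, the identities \eqref{alg} give $H(x)=1/\ell$ and $q(x)=\gamma$. Hence $\gamma_\omega\to\gamma$.
\end{proof}

\section{Asymptotic optimality}\label{S5}

Put $W=\Delta_*\wedge\sqrt{Nd}$ and
\[
\cR=W\Bigl(1\wedge\frac W{\sqrt N}\Bigr)+\eps d\sqrt N\,\log^+\frac{\sqrt N}{\Delta_*}.
\]
Then $\cR$ is comparable to the right side of \eqref{law}. To see this, put $\Delta_\eps=\sqrt{\eps Nd}$. The first term of $\cR$ is the larger of the first term of \eqref{law} and $(\Delta_\eps^2/\sqrt N)\wedge\Delta_\eps$. The second term of \eqref{law} is comparable to $(\Delta_\eps^2/\sqrt N)\wedge\Delta_\eps+\eps d\sqrt N\log^+(\sqrt N/\Delta_\eps)$. Replacing $\Delta_\eps$ by $\Delta_*$ in this logarithm changes the expression by at most $(\Delta_*\wedge\sqrt N)^2/\sqrt N\le\cR$.

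Note also that the hypotheses of Theorem~\ref{T1} give $W\ge Kd$.

\subsection{Lower bounds}
Fix any structure of size at most $M$ and any policy. Put $\xi_i=Q_i-I_i$. The start of a home service leaves $\xi$ unchanged. A \emph{cross start}, of a class-$i$ customer in pool $j$, lowers $\xi_i$ by one and raises $\xi_j$ by one. The rate of cross starts is at most $\av Z$. Define
\[
h(\xi)=\Bigl(\sum_i\xi_i^+\Bigr)\wedge\Bigl(\sum_i\xi_i^-\Bigr)=\frac12\Bigl(\sum_i|\xi_i|-\Bigl|\sum_i\xi_i\Bigr|\Bigr).
\]
Then $J\ge h(\xi)$. The function $h$ is $1$-Lipschitz for the $\ell^1$ norm, and a cross start changes it by at most $1$.

Given $w>0$, put $\tau=(500w)^2/(Nd)$. Let $Y_i(r)$ be the number of class-$i$ arrivals minus the number of rings in pool $i$ during $(t,t+r]$. The process $Y$ is independent of the history up to time $t$.

\begin{lemma}\label{Lnoise}
There are constants $K_0,\delta_0,p_*>0$ such that, if $n\ge C$ and $K_0d\le w\le\delta_0\sqrt{Nd}$, then the event
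\[
H_t=\Bigl\{\sup_{r\le\tau}\Bigl|\sum_iY_i(r)\Bigr|\le\frac w4,\quad h(Y(\tau))\ge10w\Bigr\}
\]
has probability at least $p_*$.
\end{lemma}

\begin{proof}
For $n\ge C$ we have $0.9n\le\lambda_i\le1.1n$. Let $A$ be the number of arrivals in $(t,t+\tau]$. Let $H'$ be the event that $A\ge N\tau/2$ and that the first condition in $H_t$ holds.

The process $\sum_iY_i$ is a difference of independent Poisson processes with rates $\Lambda$ and $N$. Its mean on $[0,\tau]$ is at most $\beta\sqrt N\tau\le w/8$ in modulus, when $\delta_0$ is small. Its variance at time $\tau$ is at most $2(500w)^2$. By Donsker's theorem, for $w$ large it stays within $w/8$ of its mean with probability bounded below by an absolute constant. Since $N\tau\ge(500K_0)^2$, the probability that $A<N\tau/2$ is as small as we wish when $K_0$ is large. So $\P(H')\ge c$.

Condition on all rings and on the arrival times, but not on the classes of the arrivals, and suppose that $H'$ holds. The classes are i.i.d., so the number of class-$i$ arrivals is binomial, with variance $\sigma_i^2\ge A/(4d)\ge1$. Its fourth central moment is at most $4\sigma_i^4$. By H\"older's inequality its mean absolute deviation is at least $\sigma_i/2$, and so its mean distance from any constant is at least $\sigma_i/4$. Therefore $U=\sum_i|Y_i(\tau)|$ has conditional mean
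\[
\bar U\ge\sqrt{Ad}/8\ge44w .
\]
Changing the class of one arrival changes $U$ by at most $2$. By the Efron--Stein inequality, the conditional variance of $U$ is at most $2A\le64\bar U^2$. By the Paley--Zygmund inequality, $U\ge\bar U/2\ge22w$ with conditional probability at least $1/260$. In that case $h(Y(\tau))\ge10w$.
\end{proof}

For $w_-\in\{0,w\}$ define two nested windows,
\[
\cW^0=\{w_-\le|X|\le2w\},\qquad\cW=\{w_--w/2\le|X|\le5w/2\}.
\]
Let $\bar S_w$ be the rate of the cross starts that are made while $\cW$ holds and $\eps Z\le6w$.

\begin{lemma}\label{Lwin}
Under the hypotheses of Lemma~\ref{Lnoise},
\begin{equation}\label{win}
w\av{\cW^0}\le C\bigl(\av{J+\eps Z;\cW}+\tau\bar S_w+\tau w\av\cW\bigr).
\end{equation}
There is $\delta_1>0$ such that the term $\tau\bar S_w$ may be omitted when $w\le\delta_1\Delta$.
\end{lemma}

\begin{proof}
Let $G_t$ be the event that $\cW^0$ holds at time $t$ and $J(t)+\eps Z(t)\le w$. On $G_t$ we have $\|\xi(t)\|_1\le|X(t)|+2J(t)\le4w$.

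Consider the interval $(t,t+\tau]$. Let $S$ be the number of cross starts in it, and let $S'$ count those that contribute to $\bar S_w$. Let $L$ be the number of abandonments and void rings in it, and let $L'$ count those that occur from a state in $\cW$. The vector $\xi(t+\tau)-\xi(t)-Y(\tau)$ is a sum of $L$ signed unit vectors and $S$ transfers. So on $G_t\cap H_t$,
\begin{equation}\label{path}
J(t+\tau)\ge10w-4w-L-S .
\end{equation}
On this event $\cW$ holds for as long as at most $w/4$ of the events counted by $L$ have occurred. If $L>w/4$, it follows that $L'>w/4$. If $L\le w/4$, then $\cW$ holds throughout the interval. In that case $J(t+\tau)+S\ge5w$, and the first $S\wedge\lceil5w\rceil$ cross starts all count towards $S'$. In both cases,
\[
J(t+\tau)1_{\cW}(t+\tau)+S'+20L'\ge5w\,1_{G_t\cap H_t}.
\]
The intensity of $L'$ is $(\theta Q+I+\eps Z)1_{\cW}\le C(w+J+\eps Z)1_{\cW}$. Take expectations, average over $t$, and use
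\[
\P(G_t\cap H_t)\ge p_*\P(G_t),\qquad\av{G}\ge\av{\cW^0}-\av{J+\eps Z;\cW}/w .
\]
This gives \eqref{win}.

For the last claim, let $R$ be the number of rings of cross-trained servers in $(t,t+\tau]$. There are at most $M$ such servers. So $\P(R>w)\le M\tau/w=500^2w/\Delta\le p_*/2$, when $\delta_1$ is small. Each cross start is made by a cross-trained server that was idle at time $t$ or has rung since. Hence $S\le I(t)+R\le4w$ on $G_t\cap\{R\le w\}$. Repeat the argument with $H_t\cap\{R\le w\}$ in place of $H_t$. When $L\le w/4$, the inequality \eqref{path} now gives $J(t+\tau)\ge w$.
\end{proof}

Cross service costs little when $X$ is very negative, so \eqref{idlow} does not control all of $\eps\av Z$. The next lemma is what we need instead.

\begin{lemma}\label{Lcut}
Let $\bar S$ be the rate of the cross starts made while $|X|\le\sqrt N$ and $\eps Z\le\sqrt N$. Then $\eps\bar S\le C\cE$ for $N\ge C$.
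\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Use the bounded test function $(\eps Z\wedge2\sqrt N)\,\chi(X/\sqrt N)$. No start of service decreases it, and each start counted by $\bar S$ increases it by $\eps$.

The first factor decreases only when a cross service ends, and then by at most $\eps$. The drift of the second factor vanishes for $|X|>3\sqrt N$. For $|X|\le3\sqrt N$ its modulus is at most
\[
C\bigl(1+|\Lambda-D|/\sqrt N\bigr)\le C\bigl(1+(J+\eps Z)/\sqrt N\bigr).
\]
Hence $\eps\bar S\le C\av{J+\eps Z;|X|\le3\sqrt N}$. Now apply \eqref{idlow}.
\end{proof}

\begin{proposition}\label{Plow}
Under the hypotheses of Theorem~\ref{T1}, $\cE\ge c\cR$.
\end{proposition}

\begin{proof}
We choose a small constant $\delta$, then a large constant $R$, and finally $K$. Since $W\ge Kd$, every scale $w$ used below is at least $K_0d$. We use the following observation twice. If $w\le\delta W$, then either $w\le\delta_1\Delta$ or $\tau\le\eps$, according to which term attains the maximum in $\Delta_*$. So for such $w$, the term $\tau\bar S_w$ in \eqref{win} may be replaced by $\eps\bar S_w$.

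\emph{Case 1: $W\ge R\sqrt N$.} Here $\cR=W$. Take $w=\delta W$ and $w_-=0$. Then $w\av{\cW^0}\ge w-\av{|X|}$, $\bar S_w\le\av Z$ and $\tau\le(500\delta)^2$. For $\delta$ small, \eqref{win} and \eqref{bal} give
\[
w\le C\av{|X|+J+\eps Z}\le C(V+\sqrt N)\le C(\cE+\sqrt N).
\]
For $R$ large this yields $\cE\ge cW$.

\emph{Case 2: $W<R\sqrt N$.} Here $\cR\le C\sqrt N$, so we may assume that $\cE\le c_0\sqrt N$. Then Lemma~\ref{Ldens} applies. For $K_0d\le w\le\delta\sqrt N$ and $w_-=w$, it gives $\av{\cW^0}\asymp\av\cW\asymp w/\sqrt N$. For $\delta$ small the last term of \eqref{win} is absorbed, and
\begin{equation}\label{scale}
\frac{w^2}{\sqrt N}\le C\bigl(\av{J+\eps Z;\cW}+\tau\bar S_w\bigr).
\end{equation}
We also have $\bar S_w\le\bar S$. Take $w=\delta W/R$. The observation above, \eqref{idlow} and Lemma~\ref{Lcut} give
\begin{equation}\label{first}
\cE\ge cW^2/\sqrt N .
\end{equation}

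Suppose now that $\Delta_*<\delta\sqrt N$. Use \eqref{scale} at each of the scales $w=6^j\Delta_*\le\delta\sqrt N$, $j\ge0$. At these scales $\tau\ge\eps$. Multiplying \eqref{scale} by $\eps/\tau\le1$ gives
\[
\eps d\sqrt N\le C\bigl(\av{J+\eps Z;\cW}+\eps\bar S_w\bigr).
\]
The windows of different scales are disjoint. Summing over the scales, and using \eqref{idlow} and Lemma~\ref{Lcut}, we obtain
\[
\cE\ge c\,\eps d\sqrt N\log(\delta\sqrt N/\Delta_*).
\]
When $\Delta_*\le\sqrt N$, the bound \eqref{first} also gives $\cE\ge c\,\eps d\sqrt N$. Together these estimates prove $\cE\ge c\cR$.
\end{proof}

For Theorem~\ref{T2} it is enough to treat the classes one at a time. Recall that $s=\sqrt{\eps n}$.

\begin{lemma}\label{Ldual}
Fix $a_+,a_-,r>0$, and put $a_*=\frac{r^2}2(a_+^{-1}+a_-^{-1})$. Along any sequence as in Theorem~\ref{T2}, uniformly over structures and policies,
\[
r\,ds\le a_+V+a_-\av I+a_*\,\eps\av Z+o(ds+V).
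\]
\end{lemma}

\begin{proof}
Put $v(x)=(rs-a_+x^+-a_-x^-)^+$. Choose $\varphi$ on $\mathbb Z$ with $\varphi(x)-\varphi(x-1)=\frac1n\sum_{y<x}v(y)$. These increments lie in $[0,\eta]$, where $\eta=\frac1n\sum_yv(y)=(1+o(1))a_*\eps$, since $s\to\infty$.

Apart from cross starts, $\xi_i$ jumps up with intensity $\lambda_i$, and down with intensity at most $n+\theta Q_i$. These jumps contribute at least $(\lambda_i/n)v(\xi_i)-\eta(\beta\sqrt n+\theta Q_i)$ to the drift of $\varphi(\xi_i)$. A cross start lowers $\sum_i\varphi(\xi_i)$ by at most $\eta$. As $\lambda_i/n\to1$,
\[
r\,ds-a_+V-a_-\av I\le\sum_i\av{v(\xi_i)}\le(1+o(1))\,a_*\eps\bigl(\av Z+\beta d\sqrt n+\theta V\bigr).
\]
It remains to note that $\eps d\sqrt n=o(ds)$, and that $\eps\av Z\le\theta V+o(ds)$ by \eqref{bal}.
\end{proof}

\subsection{Upper bounds and proofs of the theorems}
We first form the teams. The numbers $\lambda_i-\Lambda/d$ sum to zero and have modulus at most $2\beta\sqrt n$. Order the classes so that each term has the sign opposite to the preceding partial sum, or is zero, whenever that sum is nonzero. All partial sums then have modulus at most $2\beta\sqrt n$. So every block $T$ of consecutive classes satisfies
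\[
\Bigl|\sum_{i\in T}(\lambda_i-n)\Bigr|\le5\beta\sqrt{n|T|},
\]
and Section~\ref{S4} applies to it. Given an integer $m\ge2$, we use a single team if $d\le2m$. Otherwise we use blocks of sizes between $m$ and $2m$. The teams operate independently, and the total cost is at most the sum of their costs.

\begin{proof}[Proof of Theorem~\ref{T1}]
The lower bound is Proposition~\ref{Plow}. For the upper bound, put $a_0=4K_1\Delta_*/d\ge4K_1$. Observe that $\cR\ge cW$ whenever $\Delta_*\ge c\sqrt N$.

Suppose that $a_0>\sqrt n/2$. Then $W\asymp\sqrt{Nd}\asymp\cR$, and we use no cross-training. Lemma~\ref{Lpool}, applied to each pool, gives $V\le Cd\sqrt n\le C\cR$.

Suppose that $a_0\le\sqrt n/2$, so that $W=\Delta_*$. Take $m=\lfloor n/a_0^2\rfloor\ge4$. In a team $T$ take
\[
k=\Bigl\lfloor\frac{4K_1n}{a_0|T|}\Bigr\rfloor\ge1 .
\]
The number of cross-trained servers in each pool is at most $k|T|\le N/\Delta_*\le\min\{M/d,\,n\}$. So the structure is feasible. The parameter $a=4K_1n/(k|T|)$ lies in $[a_0,2a_0]$, and \eqref{range} holds for the team.

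If there is a single team, then $da\asymp\Delta_*\le\sqrt N$. Since $\eps d\sqrt N\le\Delta_*^2/\sqrt N$, Proposition~\ref{P1} gives $V-V_0\le C\cR$.

If there are several teams, then $d>2m$, so $\Delta_*\ge c\sqrt N$. Each team has $|T|a^2\asymp n$ and $\eps|T|\le C$. By Proposition~\ref{P1} and Lemma~\ref{Lpool}, its cost is at most $C\sqrt{nm}$. The total cost is at most $Cd\sqrt{n/m}\le C\Delta_*\le C\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) Apply Lemma~\ref{Ldual} with $r=\gamma$ and $a_\pm=\gamma/\ell_\pm$. By \eqref{alg}, $a_*=a_-$ and $a_++\theta a_-=1$. By \eqref{bal}, $\av I+\eps\av Z=\theta V+o(ds)$. Hence $\liminf V^*/(ds)\ge\gamma$.

For the upper bound, take $m=\lfloor\min\{d,\sqrt s/\eps\}\rfloor$. Each team then has $\eps|T|\to\infty$ and $|T|\le2n/s$. So Proposition~\ref{P2} applies to the teams, uniformly. The number of skills used is at most $C_\omega N/s=C_\omega\sqrt{Nd/\eps}=o(M)$. Thus $\limsup V^*/(ds)\le\gamma_\omega$. Let $\omega\to\infty$.

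(b) When $J\equiv0$, the drift of $-X$ on $\{X<0\}$ is at most $X+\beta\sqrt N$. Lemma~\ref{Lone} with $h=\sqrt N$ gives $\av I=\av{X^-}\le C\sqrt N=o(ds)$. Apply Lemma~\ref{Ldual} with $a_+=1/2$, an arbitrary $a_-$, and $r^2=1/(\theta(2+1/a_-))$. Then $a_*=1/(2\theta)$. Since $\eps\av Z\le\theta V+o(ds)$, we obtain $\liminf V/(ds)\ge r$. Let $a_-\to\infty$.
\end{proof}

\begin{remark}
Consider the nonpreemptive form of the fixed-proportion rule discussed in \cite{Biswas}. A free server takes a customer of its home class if one is waiting, and otherwise chooses among the waiting classes in fixed proportions. An arrival that finds its home pool busy goes to an idle server elsewhere, if there is one. This rule is non-idling. By Theorem~\ref{T2} it is asymptotically suboptimal in that regime for every choice of the proportions. It is beaten by a structure in which only a vanishing fraction of the servers have a second skill.
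\end{remark}

\begin{remark}
We have assumed exponential service and patience times, equal pool sizes, common rates $\theta$ and $1-\eps$, and a linear cost. The lower bounds use the absence of preemption in an essential way, so they do not settle the preemptive problem of \cite{Biswas}. Theorem~\ref{T1} does not cover small pools, nor the range in which $M>N/K$ and $\eps n<K^2$ hold together.
\end{remark}

\end{document}
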